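\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of flow monotonicity for Strichartz inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the complete monotonicity theorem of Bennett, Bez and Iliopoulou for sharp Strichartz inequalities from one radial integration and one orthogonal decomposition.
\end{abstract}
\maketitle

\section{Introduction}

A smooth function $Q$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^kQ^{(k)}\geq 0$ for every $k\geq0$. Such functions arise naturally along linear diffusions. The model example is
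\begin{equation}\label{e:model}
t\mapsto\|e^{t\Delta}v\|_{L^2(\R^N)}^2=\frac{1}{(2\pi)^N}\int_{\R^N}e^{-2t|\xi|^2}|\widehat v(\xi)|^2\dd\xi,
\end{equation}
where each differentiation brings down a factor of $-2|\xi|^2$.

Following work on a quadratic heat flow in \cite{BBCH}, Bennett, Bez and Iliopoulou \cite{BBI} discovered that the deficits in several sharp Strichartz inequalities have the same property. One instance is
\[
t\mapsto \tfrac14\|e^{t\Delta}f\|_{L^2(\R^2)}^4-\|e^{is\Delta}e^{t\Delta}f\|_{L^4(\R\times\R^2)}^4,
\]
and their main theorem covers every even exponent $2m\geq4$. Their proof expands the $L^{2m}$ norm as an integral over $2m$ frequencies against a product of delta distributions. The masses of the resulting singular measures are found using Galilean invariance, scaling and polar coordinates, and a symmetrisation then completes a square. Similar measures underlie the proofs of the corresponding inequalities in \cite{Foschi}, \cite{HZ}, \cite{Carneiro} and \cite{BR}, and the later monotonicity results in \cite{BBJP}; see \cite{FO} for a survey.

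Our aim is to prove the theorem without these measures. We split the $m$-fold tensor power of $\widehat f$ into a function of total energy and total momentum, and an orthogonal remainder. The Strichartz norm sees only the first piece, and the heat flow keeps the two pieces orthogonal. The deficit is therefore a quantity of the form \eqref{e:model}, with $N=md$. Neither piece needs to be computed, and the only calculation is the integral of a radial function. The idea that an orthogonal projection governs the Strichartz norm is due to Hundertmark and Zharnitsky \cite{HZ}, and was extended to all even exponents by Carneiro \cite{Carneiro}. Remark \ref{r:compare} sets out what is taken from earlier work.

\emph{Organisation.} Section \ref{s:schro} contains the statement and the whole proof of the main theorem. In Section \ref{s:other}, which is a supplement, we show that the same argument handles the wave and Klein--Gordon equations.

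\section{Monotonicity and orthogonality for the Schr\"odinger equation}\label{s:schro}

We keep the normalisations of \cite{BBI}, so that $\widehat f(\xi)=\int_{\R^d}f(x)e^{-ix\cdot\xi}\dd x$. Fix integers $m\geq2$ and $d\geq1$, and put $n=(m-1)d$. For $\xi=(\xi_1,\dots,\xi_m)\in(\R^d)^m$ let
\[
F(\xi)=\prod_{j=1}^m\widehat f(\xi_j),\qquad
K(\xi)=\bigg(\sum_{1\leq i<j\leq m}|\xi_i-\xi_j|^2\bigg)^{\frac{n-2}{2}},
\]
and define
\[
\mathfrak I_m(f)=\int_{(\R^d)^m}|F|^2K\dd\xi,\qquad
\mathrm S(m,d)=\frac{|\Sph^{n-1}|}{2m^{\frac{md-2}{2}}}\,\kappa,\qquad
\kappa=(2\pi)^{d+1-2md}.
\]

\begin{theorem}[{\cite[Theorem 1]{BBI}}]\label{t:main}
If $n\geq2$ and $\mathfrak I_m(f)<\infty$, then
\[
Q(t)=\mathrm S(m,d)\,\mathfrak I_m(e^{t\Delta}f)-\|e^{is\Delta}e^{t\Delta}f\|_{L^{2m}(\R\times\R^d)}^{2m}
\]
is completely monotone on $(0,\infty)$.
\end{theorem}

The condition $n\geq2$ admits all $m,d\geq2$, and also $d=1$ with $m\geq3$. When $n=2$ the kernel $K$ is constant, and one obtains the classical cases.

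\begin{corollary}[{\cite[Corollary 2]{BBI}}]\label{c:classical}
Let $(p,q,d,C)$ be one of $(6,6,1,12^{-1/2})$, $(4,4,2,\frac14)$ and $(8,4,1,\frac14)$. For every $f\in L^2(\R^d)$,
\[
t\mapsto C\|e^{t\Delta}f\|_{L^2(\R^d)}^p-\|e^{is\Delta}e^{t\Delta}f\|_{L^p_sL^q_x(\R\times\R^d)}^p
\]
is completely monotone on $(0,\infty)$.
\end{corollary}

In the limit $t\to0$, the assertion $Q\geq0$ becomes Carneiro's sharp inequality \cite{Carneiro}
\[
\|e^{is\Delta}f\|_{L^{2m}(\R\times\R^d)}^{2m}\leq \mathrm S(m,d)\,\mathfrak I_m(f),
\]
which for $n=2$ goes back to Foschi \cite{Foschi} and Hundertmark--Zharnitsky \cite{HZ}. We do not assume any of these results.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $w=\kappa^{-1}\mathrm S(m,d)K$, and let
\[
T\xi=(|\xi|^2,\ \xi_1+\dots+\xi_m),\qquad
\Omega=\{(\tau,\zeta)\in\R\times\R^d:\tau>|\zeta|^2/m\}.
\]
We first check that, for every Borel function $h\geq0$,
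\begin{equation}\label{e:radial}
\int_{(\R^d)^m}h(T\xi)\,\frac{\mathrm d\xi}{w(\xi)}=\int_\Omega h\dd\tau\dd\zeta.
\end{equation}
Write $\xi_j=\zeta/m+\eta_j$, where $\eta$ lies in the $n$-dimensional subspace $\{\sum_j\eta_j=0\}$. This subspace is orthogonal to the diagonal, so
\[
\mathrm d\xi=m^{-d/2}\dd\eta\dd\zeta,\qquad
T\xi=(|\zeta|^2/m+|\eta|^2,\zeta),\qquad
K(\xi)=(m|\eta|^2)^{\frac{n-2}{2}}.
\]
Hence $\mathrm d\xi/w=2|\Sph^{n-1}|^{-1}|\eta|^{2-n}\dd\eta\dd\zeta$. The integrand is radial in $\eta$, so the left side of \eqref{e:radial} is $\int_{\R^d}\int_0^\infty h(|\zeta|^2/m+r^2,\zeta)\,2r\dd r\dd\zeta$, which equals the right side.

By \eqref{e:radial}, the map $Jh=(h\circ T)/w$ is an isometry from $L^2(\Omega)$ into $L^2(w\dd\xi)$, and so it has closed range. The hypothesis says that $F\in L^2(w\dd\xi)$. We may therefore write
\[
F=Jg+R,
\]
with $g\in L^2(\Omega)$ and $R$ orthogonal to the range of $J$. Taking inner products with $J\overline h$ gives
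\begin{equation}\label{e:orth}
\int (h\circ T)\,R\dd\xi=0
\qquad\text{and}\qquad
\int (h\circ T)\,F\dd\xi=\int_\Omega hg\dd\tau\dd\zeta
\end{equation}
for every $h\in L^2(\Omega)$, all of these integrals being absolutely convergent. We fix $t>0$ and make two choices of $h$.

The first is $h=e^{ix\cdot\zeta-(t+is)\tau}$, which lies in $L^2(\Omega)$ because $\tau>|\zeta|^2/m$ there. The integral of $(h\circ T)F$ then factorises, and the second identity in \eqref{e:orth} reads
\[
\big(e^{is\Delta}e^{t\Delta}f(x)\big)^m=\frac1{(2\pi)^{md}}\int_\Omega e^{i(x\cdot\zeta-s\tau)}e^{-t\tau}g(\tau,\zeta)\dd\tau\dd\zeta.
\]
By Plancherel's theorem on $\R\times\R^d$,
\begin{equation}\label{e:norm}
\|e^{is\Delta}e^{t\Delta}f\|_{L^{2m}(\R\times\R^d)}^{2m}=\kappa\int_\Omega e^{-2t\tau}|g|^2\dd\tau\dd\zeta.
\end{equation}

The second is $h=e^{-2t\tau}\overline g$. For this choice, the first identity in \eqref{e:orth} says that there is no cross term in the expansion
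\begin{align*}
\mathrm S(m,d)\,\mathfrak I_m(e^{t\Delta}f)
&=\kappa\int e^{-2t|\xi|^2}|Jg+R|^2w\dd\xi\\
&=\kappa\int_\Omega e^{-2t\tau}|g|^2\dd\tau\dd\zeta+\kappa\int e^{-2t|\xi|^2}|R|^2w\dd\xi.
\end{align*}
Subtracting \eqref{e:norm} leaves
\begin{equation}\label{e:deficit}
Q(t)=\kappa\int_{(\R^d)^m}e^{-2t|\xi|^2}|R|^2w\dd\xi.
\end{equation}
The function $|R|^2w$ is nonnegative, integrable and independent of $t$. Differentiating under the integral sign gives $(-1)^kQ^{(k)}(t)\geq0$ for all $k\geq0$ and $t>0$.
\end{proof}

\begin{remark}\label{r:compare}
The closest earlier result is the Representation Lemma of \cite{Carneiro}, which extends a formula of \cite{HZ} and has since been applied in \cite{GZ} and \cite{Suzuki}. The range of $J$ consists of the functions invariant under the rotations fixing the diagonal, so \eqref{e:norm} is a form of that lemma, and \eqref{e:deficit} could also be deduced from it. Carneiro's proof expands the norm using delta distributions, computes the masses of the resulting measures, shows that the associated operator is bounded, and identifies it as a multiple of a projection by symmetry and density. The saving here comes from starting with the projection, so that no operator has to be identified.

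The use of Plancherel's theorem on the $m$th power of the solution is as in \cite{Foschi}. Identity \eqref{e:radial} is the integrated form of the mass formula in \cite[Lemma 4]{BBI}, and the splitting along the diagonal by which we verified it also appears in Carneiro's mass computation. Of the steps of \cite{BBI} listed in the introduction, only the use of polar coordinates remains. The argument applies directly to every $f$ with $\mathfrak I_m(f)<\infty$, with no approximation by smooth data.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c:classical}]
If $(m,d)$ is $(3,1)$ or $(2,2)$, then $K=1$ and
\[
\mathrm S(m,d)\,\mathfrak I_m(f)=\frac{1}{2m^{d/2}}\|f\|_{L^2(\R^d)}^{2m}.
\]
The first two cases are thus instances of Theorem \ref{t:main}. The third is the second applied to $f\otimes f$, since both flows respect tensor products.
\end{proof}

\section{Remarks on the wave and Klein--Gordon equations}\label{s:other}

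Very little about the Schr\"odinger equation was used after \eqref{e:radial}. Let $\phi:\R^d\to[0,\infty)$ be continuous, keep the notation $F$ and $\kappa$, and now set
\[
(\tau,\zeta)=T\xi=\bigg(\sum_{j=1}^m\phi(\xi_j),\ \sum_{j=1}^m\xi_j\bigg).
\]

\begin{lemma}\label{l:general}
Let $\Omega\subset(0,\infty)\times\R^d$ be an open set with $e^{-t\tau}\in L^2(\Omega)$ for all $t>0$. Suppose that $0<w<\infty$ almost everywhere and that \eqref{e:radial} holds. If $F\in L^2(w\dd\xi)$, then
\begin{equation}\label{e:general}
t\mapsto\kappa\int_{(\R^d)^m}e^{-2t\tau}|F|^2w\dd\xi-\|e^{(is-t)\phi(-i\nabla)}f\|_{L^{2m}(\R\times\R^d)}^{2m}
\end{equation}
is completely monotone on $(0,\infty)$.
\end{lemma}

\begin{proof}
The part of the proof of Theorem \ref{t:main} that begins with the definition of $J$ applies word for word, with $\sum_j\phi(\xi_j)$ in place of $|\xi|^2$ and $-s$ in place of $s$.
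\end{proof}

In both applications $\tau\geq|\zeta|$, and we write $M=(\tau^2-|\zeta|^2)^{1/2}$. The required identities \eqref{e:radial} are integrated forms of formulae of Bez and Rogers \cite{BR} and of Jeavons \cite{Jeavons}, which are quoted in \cite{BBI}. We verify them directly.

\subsection{The wave equation}
Let $\beta=\beta(m)=\frac12(m-1)(d-1)-1$ and
\[
\mathrm A(m,d)=\frac{|\Sph^{d-1}|^{m-1}}{2^{2\beta+1}}\prod_{j=2}^{m-1}\mathrm B(d-1,\beta(j)+1),
\]
where $\mathrm B$ is the beta function.

\begin{theorem}[{\cite[Theorem 7]{BBI}}]
Let $m,d\geq2$, $\phi=|\cdot|$ and $w=\mathrm A(m,d)M^{2\beta}\prod_j|\xi_j|$. Then \eqref{e:general} is completely monotone whenever $F\in L^2(w\dd\xi)$.
\end{theorem}

The kernel as written in \cite{BBI} is recovered from $M^2=2\sum_{i<j}(|\xi_i||\xi_j|-\xi_i\cdot\xi_j)$. In the proof, the use of Lorentz invariance and scaling follows \cite{Foschi}. Fixing the constant by means of an exponential is a device from the computation of phase-space volumes in particle physics; see \cite{KSE}.

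\begin{proof}
Let $\nu$ be the image of $\mathrm d\xi/w$ under $T$, which is carried by $\Omega=\{\tau>|\zeta|\}$. By Lemma \ref{l:general}, it suffices to show that $\nu$ is Lebesgue measure on $\Omega$. We have
\begin{equation}\label{e:test}
\mathrm A(m,d)\int_\Omega e^{-\tau}M^{2\beta}\dd\nu=\bigg(\int_{\R^d}e^{-|y|}\frac{\mathrm dy}{|y|}\bigg)^m=\big(|\Sph^{d-1}|\,\Gamma(d-1)\big)^m,
\end{equation}
so $\nu$ is locally finite on $\Omega$. Each $\mathrm d\xi_j/|\xi_j|$ is a Lorentz invariant measure on the light cone, and $\mathrm d\xi/w$ is homogeneous of degree $m(d-1)-2\beta=d+1$. Thus $M^{-d-1}\dd\nu$ and $M^{-d-1}\dd\tau\dd\zeta$ are both invariant under the group generated by the orthochronous Lorentz transformations and the dilations, which acts transitively on $\Omega$. An invariant Radon measure on a homogeneous space of a Lie group is unique up to a constant factor \cite[Section 2.6]{Folland}. Hence $\nu$ is a multiple of Lebesgue measure.

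To find the multiple, substitute $\zeta=\tau y$ and use the duplication formula to get
\begin{align*}
L_m:=\int_\Omega e^{-\tau}M^{2\beta}\dd\tau\dd\zeta
&=\tfrac12|\Sph^{d-1}|\,\mathrm B(\tfrac d2,\beta+1)\,\Gamma(2\beta+d+1)\\
&=2^{2\beta+d}\pi^{\frac{d-1}2}\,\Gamma(\beta+1)\,\Gamma(\beta+\tfrac{d+1}2).
\end{align*}
The duplication formula also gives $\mathrm A(2,d)L_2=(|\Sph^{d-1}|\Gamma(d-1))^2$. Raising $m$ by one multiplies $\mathrm A(m,d)$ by $2^{1-d}|\Sph^{d-1}|\mathrm B(d-1,\beta+1)$ and $L_m$ by $2^{d-1}\Gamma(\beta+d)/\Gamma(\beta+1)$. So $\mathrm A(m,d)L_m$ equals the right side of \eqref{e:test} for every $m$, and the multiple is $1$.
\end{proof}

\subsection{The Klein--Gordon equation}
Here $m=2$ and $\phi=(1+|\cdot|^2)^{1/2}$. Write $\phi_j=\phi(\xi_j)$, so that $M^2=2(\phi_1\phi_2-\xi_1\cdot\xi_2+1)\geq4$, and put $\rho=(M^2/4-1)^{1/2}$.

\begin{theorem}[{\cite[Theorem 10]{BBI}}]
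Let $d\geq2$ and $w=|\Sph^{d-1}|\,\phi_1\phi_2\,\rho^{d-2}/M$. Then \eqref{e:general} is completely monotone whenever $F\in L^2(w\dd\xi)$.
\end{theorem}

\begin{proof}
Write $\xi_{1,2}=\zeta/2\pm r\theta$ with $r>0$ and $\theta\in\Sph^{d-1}$, and let $a=1-(\zeta\cdot\theta)^2/\tau^2>0$. From $\phi_1+\phi_2=\tau$ and $\phi_1^2-\phi_2^2=2r\zeta\cdot\theta$ we get $\phi_{1,2}=\tau/2\pm r\zeta\cdot\theta/\tau$. Summing the squares gives $r^2a=\rho^2$, and differentiating this with $\zeta$ and $\theta$ fixed gives $ra\dd r=\phi_1\phi_2\dd\tau/\tau$. In particular $\tau$ increases with $r$, from $(4+|\zeta|^2)^{1/2}$ to $\infty$, and
\[
\frac{\mathrm d\xi}{w}=\frac{r^{d-1}\dd r\dd\theta\dd\zeta}{w}=\frac{M}{\tau}\,a^{-d/2}\,\frac{\mathrm d\theta}{|\Sph^{d-1}|}\dd\tau\dd\zeta.
\]
The mean of $a^{-d/2}$ over $\theta$ is the volume of the ellipsoid $\{y:|y|^2-(\zeta\cdot y)^2/\tau^2\leq1\}$ divided by that of the unit ball, which is $\tau/M$. Hence \eqref{e:radial} holds with $\Omega=\{\tau>(4+|\zeta|^2)^{1/2}\}$, and Lemma \ref{l:general} applies.
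\end{proof}

\end{document}
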